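# On all Liouvillian integrable cases of a second order nonlinear differential equation related to the two dimensional Lotka–Volterra system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\ddot x+k_1\dot x^2/x+(k_2+k_3x)\dot x+k_4x^3+k_5x^2+k_6x=0$. For every $k_1\notin\mathbb Q$ we determine all values of $k_2,\dots,k_6$ for which it has a Liouvillian first integral. No ansatz or degree bound is imposed. Besides four families listed by Gladwin Pradeep, Chandrasekar, Senthilvelan and Lakshmanan, there are two infinite sequences of families governed by the hypergeometric equation, two families with an invariant line and conic, and thirty isolated equations with non-real $k_1$. There are no others. We also determine which of the remaining equations have a time dependent integral of Darboux type. The result classifies the Liouvillian integrable quadratic systems with an invariant line whose point at infinity has an irrational eigenvalue ratio.

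## I. Introduction and statement of results

### A. Introduction

The equation
$$\ddot x+k_1\frac{\dot x^2}{x}+(k_2+k_3x)\dot x+k_4x^3+k_5x^2+k_6x=0\tag{1}$$
describes oscillators with linear and quadratic damping. It also arises when one species is eliminated from the two dimensional Lotka–Volterra (LV) system. Gladwin Pradeep et al. [1] found several integrable families of (1) by an ansatz within the Prelle–Singer procedure, almost all with $k_1$ arbitrary. One of them was later recovered from Lie symmetries [2]. These methods cannot show that the list is complete, and in fact it is not.

The closest complete result is the classification of Liouvillian integrable LV systems by Moulin Ollagnier [3]; see also Ref. 4. Those systems have two invariant lines and three essential parameters. Equation (1) corresponds to quadratic systems with only one invariant line, which have four essential parameters. Other work treats polynomial Liénard equations [5], which meet (1) in $k_1=0$, quadratic systems with many invariant lines [6], and individual oscillators [7]. To our knowledge no classification was available for (1).

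We give one for all irrational $k_1$. Throughout, the parameters are complex and "irrational" means "not in $\mathbb Q$". The proof uses Puiseux series, as in Ref. 8, and the values of cofactors at singular points, as in Refs. 3 and 9. The residue pairing in Sec. IV is an elementary form of the index formulas for foliations [10].

### B. Results

Put
$$a=1+k_1,\quad b=3+2k_1,\quad f=k_2+k_3x,\quad g=k_6+k_5x+k_4x^2.$$
With $u=\dot x/x$, Eq. (1) becomes
$$\dot x=xu,\qquad \dot u=-(au^2+fu+g).\tag{2}$$
The change $(x,u,dt)\mapsto(1/x,-u/x,x\,dt)$ preserves this form, with
$$(a,k_2,k_3,k_4,k_5,k_6)\mapsto(-1-a,\,k_3,\,k_2,\,-k_6,\,-k_5,\,-k_4).$$
We call the new equation the *dual* of the old one. An equation is called *integrable* if it has a nonconstant Liouvillian first integral $I(x,\dot x)$, that is, one built from rational functions by algebraic operations, exponentials and quadratures. Below, $s=s_0+s_1x$, a prime denotes differentiation, and unspecified constants are arbitrary.

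**Theorem 1.** *Let $k_1\notin\mathbb Q$. Equation (1) is integrable if and only if one of the following holds.*

**(i)** $f=\alpha S$ and $g=\beta sS$, where $S=as+xs'$.

**(ii)** $k_3=-bc,\ k_4=ac^2,\ k_5=-ck_2$.

**(iii)** $k_2=-bc,\ k_6=(a+1)c^2,\ k_5=-ck_3$.

**(iv)** $k_2=k_3=0$.

**(v)** The equation is
$$\ddot x+k_1\frac{\dot x^2}{x}+(k_2+k_3x)\dot x+\frac{2bk_3^2}{(2b+1)^2}x^3+k_5x^2+\frac{2bk_2^2}{(2b-1)^2}x=0,\tag{3}$$
and for some $m\in\mathbb Z$,
$$(\theta^2-1)k_5=(\theta^2+1)\frac{4bk_2k_3}{4b^2-1},\qquad \theta=1+2mb\ \text{ or }\ \theta=(2m+1)b.\tag{4}$$

**(vi)** The equation or its dual has
$$f=-2as-\tfrac32xs',\qquad g=(s-\lambda)\left(as+\tfrac12xs'\right),\qquad s_0=(a+1)^2\lambda.$$

**(vii)** For some $u_1c_1\ne0$,
$$f=-(2a+\ell)u_1-(2a+2-\mu)c_1x,\qquad g=\Big(\tfrac{a+\ell}{a}u_1+\tfrac{a+1-\mu}{a+1}c_1x\Big)\big(au_1+(a+1)c_1x\big).$$
Here $(\ell,\mu,\rho)$ is a permutation of $(\frac13,\frac13,\frac12)$, $(\frac14,\frac12,\frac13)$ or $(\frac13,\frac12,\frac15)$, with $\gamma=3,2,1$ respectively, and
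$$\mu^2(a+\ell)^2+(2-\gamma)\ell\mu(a+\ell)(a+1-\mu)+\ell^2(a+1-\mu)^2=0.\tag{5}$$

Case (vii) consists of thirty equations up to scaling, all with non-real $k_1$. Cases (i)–(vi) remain integrable for rational $k_1$ outside $\{-1,-\frac54,-\frac32,-\frac74,-2\}$.

Cases (i)–(iv) are Eqs. (3), (4), (7) and (8) of Ref. 1, and Eq. (6) there is the subcase $k_3=0$ of (v). Cases (vi) and (vii) are LV systems in suitable coordinates, so as planar systems they are covered by Ref. 3. Equation (3) has an invariant line tangent to an invariant parabola. Giacomini, Giné and Grau [11] studied a quadratic system with this geometry by means of a linear equation and found invariant curves of arbitrarily high degree, so we do not claim that reduction as new. Our main contribution is the proof that the list is complete.

A *Darboux function* is a product $R=e^h\prod F_i^{\alpha_i}$ with $h$ rational and $F_i$ irreducible polynomials.

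**Theorem 2.** *Let $k_1\notin\mathbb Q$ and suppose that (1) is not integrable. It has an integral $e^{-\omega t}R$, with $\omega\neq0$ and $R$ a Darboux function, if and only if*
$$k_4=0,\qquad k_5=\frac{k_3\big(k_2\pm\sqrt{k_2^2-4ak_6}\big)}{2(a+1)}.\tag{6}$$

Section II sets up the method. Section III integrates cases (i)–(vi), and Sec. IV proves completeness. Section V treats time dependent integrals. Section VI gives the connection with the LV system and integrates case (vii). Section VII concludes.

## II. The Darboux procedure

### A. Integrating factors

Let $D=xu\,\partial_x-(au^2+fu+g)\partial_u$, so that $\operatorname{div}D=(1-2a)u-f$. The orbits solve
$$xuu'+au^2+fu+g=0.\tag{7}$$
By the theorem of Singer and Christopher [12,13], (2) is integrable if and only if some Darboux function satisfies $DR=-(\operatorname{div}D)R$.

A polynomial $F$ is invariant if $DF=\mathcal KF$. Its cofactor $\mathcal K$ has degree at most one, and the cofactor of $x$ is $u$. By a *curve* we mean an irreducible invariant algebraic curve other than $x=0$.

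Suppose that $DR/R$ is a polynomial of degree at most one. Then the $F_i$ with $\alpha_i\neq0$ and the polar curves of $h$ are invariant, since otherwise $DR/R$ would have a pole. It follows that $Dh$ is a polynomial of degree at most one.

Two distinct curves imply integrability. Indeed, their cofactors and $u$ are either linearly dependent, which gives a first integral, or span the polynomials of degree at most one, which gives an integrating factor.

### B. Invariant curves

In this subsection $a\notin\mathbb Q$. Let $u_1,u_2$ be the roots of $au^2+k_2u+k_6$, and let $c_1,c_2$ be the roots of $(a+1)c^2+k_3c+k_4$. Duality replaces $u_i$ by $-c_i$.

**Lemma 1.** *(a) A curve of total degree $n$ has an equation $F=u^n+\cdots$. Moreover $F(0,u)=\prod(u-u_i)^{n_i}$, the terms of degree $n$ are $\prod(u-c_ix)^{m_i}$, and $\mathcal K=K(x)-anu$ with*
$$K=a(n_1u_2+n_2u_1)+(a+1)(m_1c_2+m_2c_1)x.\tag{8}$$
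*(b) Let $h$ be rational and let $Dh$ be a polynomial of degree at most one. Then $Dh$ depends only on $x$, and $h$ has no pole along $x=0$. If $Dh=0$, then $h$ is constant.*

*Proof.* (a) Write $F=\sum_{j\le n}F_j(x)u^j$ with $F_n\ne0$, and $\mathcal K=K(x)+ku$. Then
$$(x\partial_x-a(j-1)-k)F_{j-1}=(jf+K)F_j+(j+1)gF_{j+1}.\tag{9}$$
For $j=n+1$ this gives $F_n=x^i$, up to a constant, and $k=i-an$. For $1\le j\le n$ the operator on the left multiplies $x^r$ by $r-i+a(n-j+1)\neq0$. By descending induction, $x^i$ divides $F_j$ and $\deg F_j\le i+n-j$. Irreducibility gives $i=0$.

On $x=0$ we have $-a(u-u_1)(u-u_2)F_u=\mathcal KF$. This gives $F(0,u)$ and $K(0)$. The dual equation gives the rest.

(b) Expand $h=\sum_{j\le j_0}h_j(x)u^j$. The coefficient of $u^{j+1}$ in $Dh$ is
$$(x\partial_x-aj)h_j-(j+1)fh_{j+1}-(j+2)gh_{j+2}.$$
For $j\ne0$, the operator $x\partial_x-aj$ preserves the order at $0$ of a nonzero rational function. Hence $h_j=0$ for $j>0$. Next, $xh_0'$ is constant, so the rational function $h_0$ is constant. By induction every $h_j$ with $j<0$ is regular at $0$, and all of them vanish if $Dh=0$. ∎

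We call $K$ the *reduced cofactor*. The $n$ *roots* $u_*(x)$ of a curve are Puiseux series at $x=0$ solving (7). If $g\neq0$ they are nonzero and satisfy
$$D(u-u_*)=(u-u_*)(g/u_*-au).\tag{10}$$
Put $\Lambda(u_*)=\lim_{x\to0}(g/u_*^2-a)$.

**Lemma 2.** *Assume $g\ne0$ and $(k_2,k_5,k_6)\ne0$. The roots of all curves have at most two different leading terms. If two distinct roots share a leading term, then its $\Lambda$ is a positive rational number. If $u_*(0)=u_i\ne0$, then*
$$\Lambda=\ell_i:=a(u_{3-i}-u_i)/u_i.$$
*If $u_*(0)=0$, then $\Lambda$ is infinite or irrational. If $\ell_1,\ell_2$ are both rational, then $u_1=u_2$.*

*Proof.* We have $u_*(0)\in\{u_1,u_2\}$, and $g(0)=au_1u_2$ gives $\ell_i$.

Let $u_*(0)=0$. If $k_2\ne0$, then (7) gives $u_*\sim-g/k_2$, so $\Lambda=\infty$. If $k_2=0$, it gives $u_*^2\sim-2k_5x/b$, so $\Lambda=-a-b/2$. In every case there are at most two leading terms.

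The difference $y$ of two roots $u_*,u_{**}$ satisfies $xy'/y=g/(u_*u_{**})-a$. If they share a leading term, then $\Lambda$ is the order of $y$, which is a positive rational number.

The last assertion follows from $\ell_1\ell_2=-a(\ell_1+\ell_2)$. ∎

### C. Singular points

Let $P$ be a singular point with eigenvalues $\nu_1,\nu_2$. The value of a cofactor at $P$ is a sum of contributions from the branches of the curve through $P$. We use three standard facts from local normal form theory [9,14].

**(S1)** Call $P$ a *node* if $(\nu_1,\nu_2)=\nu(p,q)$ with $\nu\ne0$ and $p,q$ coprime positive integers. In normal coordinates, the invariant branches at a node are among $X=0$, $Y=0$ and $Y^p=cX^q$. They contribute $\nu p$, $\nu q$ and $\nu pq$. Thus a cofactor has the value $\nu w$ with $w\in\mathbb Z$. We have $w\equiv0\pmod q$ for all curves except at most one, for which $w\equiv p\pmod q$.

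**(S2)** If $P$ is not a node and $(\nu_1,\nu_2)\ne0$, there are exactly two formal invariant branches. They contribute $\nu_1$ and $\nu_2$.

**(S3)** If $\nu_1=\nu_2=0$, every cofactor vanishes at $P$.

## III. Time independent integrals: integrable parametric choices

**Case (i).** The substitution $u=sy$ turns (7) into the separable equation $xs\,yy'+S(y^2+\alpha y+\beta)=0$.

**Cases (ii) and (iii).** In case (ii), $v=u-cx$ satisfies $\dot v=-(av^2+k_2v+k_6)$, while $z=1/x$ satisfies $\dot z=-vz-c$. Thus $z(v)$ solves a first order linear equation. Case (iii) is the dual.

**Case (iv).** Equation (7) is linear in $u^2$.

**Case (v).** Equation (3) can be written as
$$f=-(b-\tfrac12)s-xs',\qquad g=\tfrac b2(s^2-\lambda x).\tag{11}$$
The first relation in (4) then reads $4s_0s_1=\lambda(1-\theta^2)$. If $\lambda=0$, it puts the equation in case (ii) or (iii) with $c=0$.

Let $\lambda\ne0$, and put $v=u-s$ and $y=v^2/(\lambda x)$. Then
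$$\dot v=-av^2+\tfrac12sv+\tfrac b2\lambda x,\qquad \dot y=bv(1-y).$$
Consequently
$$b(1-y)\frac{dv}{dy}=\frac{s_0}{2}+\Big(\frac{b}{2y}-a\Big)v+\frac{s_1}{2\lambda y}v^2.\tag{12}$$
For $s_1=0$ this equation is linear.

For $s_1\ne0$ and arbitrary $k_5$, define $\theta$ by $4s_0s_1=\lambda(1-\theta^2)$. Put $v=-\chi W'/W$ with $\chi=2b\lambda y(1-y)/s_1$. We obtain
$$y(1-y)W''+\Big[\frac12-\Big(\frac32+\frac1{2b}\Big)y\Big]W'+\frac{1-\theta^2}{16b^2(1-y)}W=0.\tag{13}$$
This is a Riemann equation, so it is solved by hypergeometric functions. Its exponent differences at $0,1,\infty$ are
$$\frac12,\qquad\frac{\theta}{2b},\qquad\frac12+\frac1{2b}.$$
Two independent solutions give the first integral
$$I=\frac{vW_1+\chi W_1'}{vW_2+\chi W_2'}.$$

By Kimura's theorem [15], a Riemann equation has Liouvillian solutions exactly in the following situations:

- a signed sum of its exponent differences is an odd integer;
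- two of the differences lie in $\frac12+\mathbb Z$;
- the differences belong to a certain list of rational triples.

Up to the sign of $\theta$, the first situation is $\theta=1+2mb$. The second holds when $\theta=(2m+1)b$. Hence case (v) is integrable.

**Lemma 3.** *Let $a\notin\mathbb Q$ and $\lambda s_1\ne0$. If (11) has a curve other than the conic $y=1$, then (4) holds.*

*Proof.* No other level set of $y$ is invariant. The curve therefore defines an algebraic solution of (12), and so (13) has Liouvillian solutions. Since $\frac12+\frac1{2b}$ is irrational, Kimura's theorem leaves only the possibilities in (4). ∎

**Case (vi).** If $\lambda s_1=0$, we are in case (ii) or (iii). Otherwise, substitution shows that
$$u=s\pm\sqrt{\lambda s}\qquad\text{and}\qquad u=a(a+1)\lambda+\frac{bs_1}{2(a+1)}x$$
solve (7). There are two curves, so the equation is integrable.

The integrations in this section do not use the irrationality of $a$.

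## IV. Time independent integrals: completeness of the list

Throughout this section $a\notin\mathbb Q$, and the equation is not in cases (i)–(iv). In particular $f$, $g$, $(k_2,k_5,k_6)$ and $(k_3,k_4,k_5)$ are nonzero. Thus Lemma 2 applies to the equation and to its dual.

### A. Lines and conics

With suitable labels, an invariant line is $u=u_1+c_1x$. Its invariance means
$$g=(u_1+c_1x)V,\qquad V:=au_2+(a+1)c_2x,$$
and its reduced cofactor is $V$. Comparing coefficients, we find that for such a line
$$u_1c_2=u_2c_1\Rightarrow\text{(i)},\qquad (a+1)c_2=ac_1\Rightarrow\text{(ii)},\qquad au_2=(a+1)u_1\Rightarrow\text{(iii)}.\tag{14}$$
All three equalities are therefore excluded.

If $V$ were proportional to $f$, the first equality would hold. If there were a second line, we could equate the two factorizations of $g$. This gives the second equality for parallel lines, the third for lines meeting on $x=0$, and the first otherwise. So *there is at most one line, and its reduced cofactor is not proportional to $f$.*

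A conic has roots $s\pm\sqrt\Delta$, where $\Delta$ is squarefree of degree 1 or 2. Equation (7) splits into
$$f=-xs'-2as-\frac{xs\Delta'}{2\Delta},\qquad g=-xss'-\tfrac12x\Delta'-as^2-a\Delta-fs.$$
Since $f\ne0$, we have $s\ne0$, and $\Delta$ divides $xs$. By (10), $K=2gs/(s^2-\Delta)$. There are three possibilities.

- **(C1)** $\Delta=\lambda x$. This is (11), and $K=bs$.
- **(C2)** $\Delta=\lambda s$ with $s_0s_1\ne0$. Then $f=-2as-\frac32xs'$, $g=(s-\lambda)(as+\frac12xs')$ and $K=2as+xs'$.
- **(C3)** $\Delta=\lambda xs$ with $s_0s_1\neq0$. This is the dual of (C2).

Here $K$ is proportional to $f$ only in (C1) with $s_0s_1=0$. That is case (v) with $\theta=1$.

### B. Exponential factors

**Lemma 4.** *If $h$ is rational and $Dh$ is a polynomial of degree at most one, then $h$ is constant.*

*Proof.* Otherwise $Dh=L_0+L_1x\ne0$ by Lemma 1. Duality exchanges $L_0$ and $L_1$, so we may assume $L_0\neq0$. Then $h$ is not regular at either singular point $(0,u_i)$. For each $i$, some polar curve of $h$ therefore has a root $u_*$ with $u_*(0)=u_i$.

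Expand $h=H(x)(u-u_*)^{-m}+\cdots$ with $m\ge1$. By (10),
$$xH'/H=m(g/u_*^2-a).$$
Since $H$ is algebraic, $g/u_*^2-a$ has rational limits at $0$ and at $\infty$. Lemma 2 now gives $u_1=u_2\ne0$ and $\Lambda=0$. Hence there is only one root, and the only curve is a line $u=u_1+c_1x$.

By (14), $c_1\ne c_2$. The dual of the preceding argument then gives $L_1=0$.

If $c_2=0$, then $g/u_*^2-a\to-a$ at infinity, which is impossible. So $V$ has a zero $x_2$, and $(x_2,0)$ is a singular point. Since $Dh=L_0\ne0$, this point lies on the polar line. That means $(a+1)c_2=ac_1$, contrary to (14). ∎

Now suppose that the equation is integrable. By Lemma 4, its integrating factor is a product of powers of $x$ and of curves. Setting $u=0$ in $DR/R=-\operatorname{div}D$ gives $\sum\alpha_iK_i=f$. So either some curve has $K$ proportional to $f$, or there are two curves. By Sec. IV A, it remains to treat curves of total degree at least three.

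### C. A residue pairing

There are now at least three roots. By Lemma 2 and its dual, we can choose labels so that
$$\ell=\frac{a(u_2-u_1)}{u_1},\qquad \mu=\frac{(a+1)(c_1-c_2)}{c_1}$$
are positive rational numbers. Then $k_4k_6\ne0$.

Among all curves, at most one root takes the value $u_2$ at $0$, and dually for $c_2$. Call $(n_2,m_2)\in\{0,1\}^2$ the *type* of a curve. Define
$$E=a(u_1-u_2),\qquad G=(a+1)(c_1-c_2)x,\qquad T=-f,\qquad\delta=1-\ell-\mu,$$
and keep $V=au_2+(a+1)c_2x$. Then
$$K=nV+n_2E+m_2G,\qquad T=2V+E+G,\qquad V=\phi E+\psi G,$$
where
$$\phi=\frac{u_2}{u_1-u_2}=-\frac{a+\ell}{\ell},\qquad\psi=\frac{c_2}{c_1-c_2}=\frac{a+1-\mu}{\mu}.$$
In particular $K\ne0$.

If $K$ is proportional to $T$, then $(n-2m_2)\phi-(n-2n_2)\psi=m_2-n_2$. For $n\ge3$ this makes $a$ rational. **Hence there are two curves**, $C$ and $\hat C$. Hats will mark quantities belonging to $\hat C$.

Two curves of type 00 would give a rational first integral $F^{\hat n}/\hat F^n$, contrary to Lemma 1. Up to duality, the pair of types is therefore (00,10), (10,01) or (00,11).

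Write $g=(u_1+c_1x)V-\kappa x$. Then $V$ vanishes at a zero of $g$ if and only if $\kappa=0$. This happens exactly when there is a line of type 00.

The point $(0,u_1)$ is a node with eigenvalues $\ell u_1$ and $u_1$. A cofactor takes the value $n_1\ell u_1$ there. So (S1) gives:

**(N)** *The denominator of $\ell$ divides $n_1$ or $n_1-1$, and it divides at least one of $n_1,\hat n_1$. The same holds for $\mu$ with $m_1,\hat m_1$.*

For $A=A_0+A_1x$ and $B=B_0+B_1x$, put
$$\langle A,B\rangle=\frac{A_1B_1}{k_4}-\frac{A_0B_0}{k_6}.$$
Direct calculation gives
$$\langle E,G\rangle=0,\qquad\langle E,E\rangle=\ell/\phi,\qquad\langle G,G\rangle=\mu/\psi,$$
$$\langle V,E\rangle=\ell,\qquad\langle V,G\rangle=\mu,\qquad\langle V,V\rangle=\delta.$$
Thus $\langle K,K\rangle$ is rational for type 00, and irrational for types 10 and 01.

Let $x_1,x_2$ be the zeros of $g$. The singular point $P_i=(x_i,0)$ has trace $T(x_i)$ and determinant $x_ig'(x_i)$. If $x_1\ne x_2$, the residue theorem for $AB\,dx/(xg)$ gives
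$$\langle A,B\rangle=[A,B]_1+[A,B]_2,\qquad[A,B]_i=\frac{A(x_i)B(x_i)}{x_ig'(x_i)}.\tag{15}$$

**Lemma 5.** *Let $C,\hat C$ have types 00 and 11, and put $j=\hat n-2$ and $\zeta=\phi/\psi$. Then $\zeta^n=1$, $\zeta\neq1$, $n\ge2$ and $j\ne0$.*

*Proof.* Here $K=nV$ and $\hat K=T+jV$. Therefore
$$R=\frac{F^{j/n}}{x\hat F}\tag{16}$$
is an integrating factor. The closed form $R\,[xu\,du+(au^2+fu+g)dx]$ has locally constant residue $uF^{j/n}/\hat F_u$ along $\hat C$. The $n$th power of this residue is rational, hence constant on $\hat C$.

That power equals $(-\phi)^n$ at $(0,u_2)$, and it tends to $(-\psi)^n$ along the branch $u\sim c_2x$. So $\zeta^n=1$. If $j=0$, the residue itself is rational, and $\zeta=1$. But $\phi\ne\psi$, because $a$ is irrational. ∎

**Lemma 6.** *$x_1\ne x_2$.*

*Proof.* Suppose $x_1=x_2$. Equation (9) with $j=0$ reads $KF_0=-gF_1$. Since $K\neq0$ has degree at most one, both curves pass through $P_1$.

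By (S2) or (S3), after exchanging the curves if necessary, $K(x_1)=0$ and $\hat K(x_1)=T(x_1)$. Since $k_6=k_4x_1^2$, we get $\langle K,K\rangle=0$. Thus $C$ has type 00 or 11.

If the types are 00 and 11, then $K+\hat K-T$ is a nonzero multiple of $V$ that vanishes at $x_1$. So $\kappa=0$, and the curve of type 00 is a line. This contradicts Lemma 5.

Otherwise $C$ has type 00 and $V(x_1)=0$. Then $(T-\hat K)(x_1)$ equals $G(x_1)$ or $E$, and neither is zero. ∎

Call $P_i$ *irrational* if its eigenvalue ratio is irrational. If it is not, then $[K,K]_i\in\mathbb Q$ by (S1) and (S2). So every curve of type 10 or 01 passes through an irrational $P_i$.

When $P_i$ is not a node, (S2) has two further consequences.

- If $C\cup\hat C$ contains both branches, then $K+\hat K-T$ vanishes at $x_i$.
- If $C$ contains exactly one branch, then $[K,T-K]_i=1$, and $[K,K]_i$ is the eigenvalue ratio.

### D. The first three configurations

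**Case $\kappa=0$.** Take for $C$ the line of type 00. By Lemma 5 and duality, we may assume that $\hat C$ has type 10.

Let $V(x_2)=0$. Then $[V,B]_1=\langle V,B\rangle$ for every $B$, and $\delta=[V,V]_1\ne0$. Hence
$$[\hat K,\hat K]_1=\langle V,\hat K\rangle^2/\delta\in\mathbb Q,$$
so $P_2$ is irrational.

At $x_2$ we have $\hat K=E\neq0$ and $T-\hat K=G\ne0$. By (S2), these are the two eigenvalues, so $[E,G]_2=1$. Also $[E,G]_1=\ell\mu/\delta$.

The relation $\langle E,G\rangle=0$ now reads $\ell\mu+\delta=0$, that is, $(1-\ell)(1-\mu)=0$. This contradicts (14).

From now on $\kappa\ne0$. A curve of type 00 then has $n\ge2$ and passes through both $P_1$ and $P_2$.

**Types (00,10).** Let $\hat C$ pass through the irrational point $P_2$. Each curve contains one branch there, so $[K,K]_2$ is irrational. Since $\langle K,K\rangle$ is rational, $P_1$ is irrational too.

The polynomial $K+\hat K-T=(n+\hat n-2)V-G$ is nonzero and vanishes at $x_2$. It therefore does not vanish at $x_1$. So at $P_1$ the curve $C$ contains one branch and $\hat C$ contains none. By (15),
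$$n(1+\delta)-n^2\delta=\langle K,T-K\rangle=2,\qquad n\hat n\delta+n\ell=\langle K,\hat K\rangle=1.$$
The first equation gives $\delta=(n-2)/(n(n-1))\ge0$, while (N) gives $n\ell\ge1$. The second equation then forces $\delta=0$, $n=2$ and $\ell=\mu=\frac12$.

The condition $\ell=\mu=\frac12$ is exactly (11), with $s=u_1+c_1x$ and $\lambda=2\kappa/b$. Lemma 3 gives **case (v)**.

**Types (10,01).** Here $K+\hat K-T=(n+\hat n-2)V$ vanishes at neither $x_i$, because the curves are not both lines.

Each curve passes through an irrational point, and $C\cup\hat C$ contains only one branch at such a point. Thus $C$ contains one branch at one $P_i$, and $\hat C$ contains one branch at the other. Consequently
$$\langle K,\hat K\rangle=0,\qquad\langle K,T-K\rangle=\langle\hat K,T-\hat K\rangle=1.$$
Explicitly,
$$n\hat n\delta+n\mu+\hat n\ell=0,\qquad(n-1)(1-n\delta-2\ell)=0,\qquad(\hat n-1)(1-\hat n\delta-2\mu)=0.$$
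If $n,\hat n\ge2$, these equations imply $n+\hat n=0$, which is absurd. By duality we may take $\hat n=1$. Then
$$\ell=\frac{n}{n-1},\qquad\mu=\frac1{n(n-1)}.$$
Since $m_1=n$, (N) forces $n=2$. So $C$ is the conic (C2), and $\ell=2$. From $u_{1,2}=s_0\pm\sqrt{\lambda s_0}$ and $u_2/u_1=(a+2)/a$, we get $s_0=(a+1)^2\lambda$. This is **case (vi)**.

### E. Types (00,11)

If $\zeta=-1$, then $\ell=\mu=\frac12$, and Lemma 3 again gives case (v). Otherwise Lemma 5 gives $n\ge3$ and
$$\gamma:=2-\zeta-\zeta^{-1}\in(0,4).$$
Put $d=n+j>0$. Since $\hat K=\hat nV+E+G$,
$$\langle V,V\rangle\langle\hat K,\hat K\rangle-\langle V,\hat K\rangle^2=-\gamma\ell\mu.\tag{17}$$

If both $P_i$ were nodes, (15) would be positive semidefinite on the real span of $V$ and $\hat K$. That contradicts (17). So assume that $P_2$ is not a node.

Since $K+\hat K-T=dV$ does not vanish at $x_2$, the curve $C$ contains one branch there and $\hat C$ contains none. Thus $\hat K(x_2)=0$, and the eigenvalues at $P_2$ are $nV(x_2)$ and $-dV(x_2)$. Hence
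$$[V,V]_2=-\frac1{nd}.$$

The point $P_1$ must be a node, since otherwise the same argument would give $\hat K=0$. Let its eigenvalues be $\nu p,\nu q$, and let $K(x_1)=\nu w$ and $\hat K(x_1)=\nu\hat w$. Then
$$\hat w=p+q+jw/n.$$
Applying (15) to $\langle V,V\rangle$, to $\langle V,\hat K\rangle$ and to (17), we obtain
$$\frac{w^2}{pq}=n^2\delta+\frac nd,\qquad\frac{w\hat w}{pq}=n\big(1+(j+1)\delta\big),\qquad\frac{\hat w^2}{pq}=\gamma\ell\mu nd.\tag{18}$$
So $\gamma$ is rational. It is also an algebraic integer, so $\gamma\in\{1,2,3\}$.

Put $r_1=n-w/p$ and $r_2=n-w/q$. Then (18) gives
$$r_1+r_2=n(1-\delta)+\frac jd,\qquad r_1r_2=\frac{n(j+1)}d.\tag{19}$$

**The case $j\ge1$ is impossible.** Take $p\le q$. Since $1-\delta=\ell+\mu>0$, (19) gives $0<r_1\le r_2$. We first show that $r_1\ge1$.

Let $n_0,j_0,d_0$ be $n,j,d$ divided by $\gcd(n,j)$. Since $jw/n$ is an integer, $n_0$ divides $w$. Thus $pr_1=np-w$ is a positive multiple of $n_0$.

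Suppose that $r_1<1$. Then $p>n_0$ and $w/p>n-1$, while (19) gives $w/q<n(n-1)/d$. Therefore
$$q>pd/n>d_0>n_0.$$

Now reduce $n_0(\hat w-p-q)=j_0w$ modulo $q$ and use (S1). If $\hat w\equiv0$, then $q$ divides $n_0$ or $d_0$, according as $w\equiv0$ or $w\equiv p$. Both are impossible. So $\hat w\equiv p$, and the denominator of $\hat w^2/(pq)$ is a multiple of $q$.

On the other hand, $n_1=m_1=n$ and $\hat n_1=\hat m_1=j+1$. By (N), the denominators of $\ell$ and $\mu$ each divide $n$ or $d$. Hence $\gamma\ell\mu nd$ lies in $\mathbb Z$, $\frac dn\mathbb Z$ or $\frac nd\mathbb Z$, and its denominator is at most $d_0<q$. This contradicts (18). So $r_1\ge1$.

The inequality $(r_1-1)(r_2-1)\ge0$ and (19) now give
$$0<1-\delta\le\frac{j+2}d,\qquad\delta\ge\frac{n-2}d>0.$$
It follows that
$$(j+2)(2+j\delta)\ge\frac{n(j+2)^2}{d}\ge nd(1-\delta)^2.$$
Eliminating $w$ and $\hat w$ from (18) gives $\gamma\ell\mu(1+nd\delta)=(1+(j+1)\delta)^2$. Therefore
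$$(1+nd\delta)\big[\gamma\ell\mu-(1-\delta)^2\big]=\delta\big[(j+2)(2+j\delta)-nd(1-\delta)^2\big]\ge0.$$
Thus $\gamma\ell\mu\ge(\ell+\mu)^2\ge4\ell\mu$, which contradicts $\gamma<4$.

**The case $j=-1$.** Now $\hat C$ is the line $u=u_2+c_2x$, and $r_1r_2=0$. Choose the labels $p,q$ so that $w=np$. Then $\hat w=q$. With $\rho=p/q$, (18) becomes
$$\ell+\mu+\rho=1+\frac1{n(n-1)},\qquad\gamma\ell\mu\rho=\frac1{n(n-1)}.\tag{20}$$

By (N) and (S1), each of $\ell,\mu,\rho$ is an integer multiple of $1/n$ or of $1/(n-1)$. Divide the three numbers accordingly into two groups, with sums $Y/n$ and $Z/(n-1)$. Then
$$Y(n-1)+Zn=n^2-n+1.$$
Reduction modulo $n$ and $n-1$ gives $Y\ge n-1$ and $Z\ge1$. Equality must hold in both.

So the three numbers are $y_1/n$, $y_2/n$ and $1/(n-1)$, where $y_1+y_2=n-1$ and $\gamma y_1y_2=n$. Hence
$$(\gamma y_1-1)(\gamma y_2-1)=\gamma+1.$$
Up to the order of $y_1,y_2$, the solutions are
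$$(\gamma;y_1,y_2;n)=(3;1,1;3),\quad(2;1,2;4),\quad(1;2,3;6).$$
Equation (5) is the relation $\zeta+\zeta^{-1}=2-\gamma$. This is **case (vii)**, and the necessity in Theorem 1 is proved.

## V. Time dependent integrals

We prove Theorem 2. The equation is not integrable, so it has at most one curve, and Lemma 4 applies. The relation $DR=\omega R$ then requires a curve whose reduced cofactor is a nonzero constant.

For degree at least three, Sec. IV C gives $K=(n\phi+n_2)E+(n\psi+m_2)G$, which is not constant. For a conic, $K$ is constant only in (C1) with $s_1=0$, which is integrable.

The curve is therefore a line with $c_2=0$. This means
$$k_4=0,\qquad c_1=-\frac{k_3}{a+1},\qquad k_5=au_2c_1,$$
which is (6). Conversely, under (6) we have the integral
$$e^{-au_2t}x^a(u-u_1-c_1x),$$
and $u_2\neq0$ because $g\ne0$. ∎

Family (6) is Eq. (10) of Ref. 1, where its integrability was left open in general. Theorem 1 settles this for irrational $k_1$: when $k_4=0$ and $k_3\ne0$, the equation is integrable only in case (iii) or when $k_5=k_6=0$.

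The integrable subcase in Eq. (5) of Ref. 1 is printed with an extra factor $1+k_1$ in $k_5$. The integral given there requires $k_5=k_2k_3/b$, which places it in case (iii).

## VI. Connection with the two dimensional Lotka–Volterra system

### A. Quadratic systems with an invariant line

Any quadratic system with the invariant line $x=0$ has the form
$$\dot x=x(\alpha_0+\alpha_1x+\alpha_2y),\qquad\dot y=Q(x,y).$$
If $\alpha_2=0$, the two eigenvalues at the point at infinity of this line are equal. Otherwise the substitution $u=\alpha_0+\alpha_1x+\alpha_2y$ gives (2), and the eigenvalue ratio at that point is $(a+1)/a$.

Hence *Theorem 1 classifies all Liouvillian integrable quadratic systems with an invariant line whose point at infinity has an irrational eigenvalue ratio.* The LV system is the special case in which $y$ divides $Q$.

### B. Integration of case (vii)

We use the notation of Sec. IV C. The relations (20) hold with $n=3,4,6$ respectively. They give $\delta>0$, and $a$ is non-real by (5).

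The line $\hat C:u=u_2+c_2x$ is invariant, with $\hat K=T-V$ and $\langle V,\hat K\rangle=1$. The algebraic identity (17) reads
$$\delta\langle\hat K,\hat K\rangle=1-\gamma\ell\mu.\tag{21}$$
Thus $\langle\hat K,\hat K\rangle=1/\rho\neq0$, and so $x_1\ne x_2$. Let $x_2$ be the zero of $\hat K$. Then $P_1\in\hat C$ and $[\hat K,\hat K]_1=1/\rho$.

The line $x=0$, the line at infinity and $\hat C$ form an invariant triangle. Its vertices have non-real eigenvalue ratios. Each side carries one further singular point, where the ratio of the tangential to the transverse eigenvalue is $\ell$, $\mu$ or $\rho$.

By Sec. VI A, a projective map permuting the sides gives another system (2) of this kind, with $\ell,\mu,\rho$ permuted. By (21), $\gamma=(\ell+\mu+\rho-1)/(\ell\mu\rho)$ is unchanged. We may therefore assume
$$\ell=y_1/n,\qquad\mu=y_2/n,\qquad\rho=1/(n-1).$$
Then $1/\ell$ and $1/\mu$ are integers, each at least 2.

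Scale $t$ and $x$ so that $u_1=c_1=1$. Put $v=u-1-x$, $\mathcal K=n(V-au)$ and $M_{k,i}=x^iv^{n-k}$. Then
$$(D-\mathcal K)M_{k,i}=(i+ak)M_{k-1,i}+(i-\ell k)M_{k,i}+(i-k+\mu k)M_{k,i+1}+(n-k)\kappa M_{k+1,i+1}.$$

Let $\Gamma$ be the set of integer pairs $(k,i)$ with $i\ge\ell k$ and $k-i\ge\mu k$. For $(k,i)\in\Gamma$, each nonzero term among the last three is a multiple of some $M_{k',i'}$ with $(k'+1,i')\in\Gamma$. This is where the conditions on $1/\ell$ and $1/\mu$ are used.

Since $i+ak\neq0$ for $k\ge1$, we can start from $v^n$ and cancel these terms successively by adding monomials from $\Gamma$ with $k=1,\dots,n$. The only point of $\Gamma$ with $k=n+1$ has $i=y_1+1$. We obtain a polynomial $F=v^n+\cdots$ with
$$DF-\mathcal KF=c\,x^{y_1+1}.\tag{22}$$

It remains to show that $c=0$. We have $x_2=-a/(a+1)$ and $T(x_2)=V(x_2)$, and
$$[V,V]_2=\delta-\rho=-\frac1{n(n-1)}.$$
So $\nu=nV(x_2)=y_1+ay_2/(a+1)$ is an eigenvalue at $P_2$. It has the eigenvector $e=x_2\partial_x+\nu\partial_u$.

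Evaluate (22), and its derivative along $e$, at $P_2$. This gives
$$-\nu F=cx_2^{y_1+1},\qquad-F\,e(\mathcal K)=c(y_1+1)x_2^{y_1+1}.$$
However,
$$e(\mathcal K)-(y_1+1)\nu=-\frac{(an+y_1+1)(an+y_1)}{a+1}\ne0.$$
Hence $c=0$, and (16) with $j=-1$ is an integrating factor. This completes the proof of Theorem 1. ∎

## VII. Conclusion

For irrational $k_1$ we have found all Liouvillian integrable cases of Eq. (1), and all other cases with a time dependent integral of the form $e^{-\omega t}R$. For real irrational $k_1$, the list of Ref. 1 has to be enlarged by exactly the remaining members of the sequences (v) and the two families (vi).

Rational $k_1$ is not classified here. Apart from the five excluded values, cases (i)–(vi) persist. Further cases also occur, such as the modified Emden equation at $k_1=0$ [1]. For rational $k_1$, Lemma 1 fails and rational first integrals appear, so a classification will need additional arguments.
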